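\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EG}{\mathcal{E}_{\Gamma_m}}
\newcommand{\HG}{H_{\Gamma_m}}
\newcommand{\DE}{\mathcal{D}(\mathcal{E})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Metric graph approximation of the Burgers equation]{On the metric graph approximation of the viscous Burgers equation on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

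\begin{abstract}
Hinz and Meinert proved that Cole-Hopf solutions of the viscous Burgers equation on the Sierpinski gasket are weak limits of Cole-Hopf solutions on metric graphs. We give a short proof of this theorem. A coupling of the volume measures places the two underlying heat flows in one $L^2$-space, and it then suffices to differentiate their squared distance. No theory of convergence of operators or forms is needed, and at positive times the argument gives convergence in norm. We include short proofs of existence, uniqueness and continuous dependence on the initial condition.
\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the viscous Burgers equation for vector fields,
\begin{equation}\label{E:Burgers}
\begin{cases}
u_t(t)&=-\partial\partial^\ast u(t)-\frac12\partial\langle u,u\rangle(t),\quad t>0,\\
u(0)&=u_0,
\end{cases}
\end{equation}
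on the Sierpinski gasket $K$. Here $\partial$ is the gradient associated with the standard energy form $(\E,\DE)$, \cite{CS03, HRT13, IRT12}, and its adjoint $\partial^\ast$ is taken with respect to an arbitrary finite atom free Borel measure $\mu$ with full support. As in Euclidean space, \cite{Co51, Hopf50}, a positive solution $w$ of the heat equation produces the solution $u=-2\partial\log w$.

Problem (\ref{E:Burgers}) was introduced by Hinz and Meinert in \cite{HM}. They showed that it is well posed for gradient initial conditions, both on $K$ and on compact metric graphs. They then proved that the solutions on the natural metric graph approximations $\Gamma_m$ of $K$, transferred to $K$ by harmonic extension, converge weakly to the solution on $K$, \cite[Theorem 4.2]{HM}. Our aim is a simpler proof of this theorem.

The proof in \cite{HM} follows Post and Simmer, \cite{PS17}. A proposition and four lemmas on four identification operators show that the energy forms are quasi-unitarily equivalent. The theory in \cite{P12} turns this into convergence of resolvents and then of semigroups, and a weak compactness argument leads to the gradients. There are other routes to the convergence of heat flows in such situations. One may pass through discrete graphs, \cite{PS18}, verify a Mosco type convergence along varying spaces, \cite{HM22}, or use the convergence of processes on resistance spaces, \cite{Cr18}, for which rates were obtained in \cite{Oi26} under regularity assumptions on the measure. Each of these rests on a general convergence theorem for forms, resolvents or processes.

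We compare the two heat flows directly. The volume measure $\mu_m$ on the graph and the measure $\mu$ are the marginals of an explicit measure $\pi_m$, so both flows are curves in $L^2(\pi_m)$. In this space two functions of bounded energy are close as soon as they agree at the vertices (Lemma \ref{L:close}). Hence the derivative of the squared distance of the flows satisfies the usual dissipation inequality up to a small error. This inequality, (\ref{E:key}) below, first bounds the $L^2$-distance and then the energy of the difference. The passage to (\ref{E:Burgers}) is the continuity of the logarithm in the algebra $\DE$. Apart from textbook properties of $\E$, the argument uses only the spectral theorem.

The result, Theorem \ref{T:main}, is somewhat stronger than the original one: for $t>0$ the vector fields converge in norm. The heat flows converge strongly in $\DE$, which was proposed as a future project, for the self-similar measure and using higher order splines, in \cite[Remark 4.1 (iii)]{HM}. At $t=0$ the statement of \cite{HM} needs a convention, because the initial potentials on the graphs are step functions and have no values at the vertices. We prove it for every choice of vertex values between the adjacent edge values. The intermediate result \cite[Theorem 4.1]{HM} on convergence in the $L^2$-operator norm is neither used nor reproved.

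The ingredients have well-known precedents. Comparing functions in the $L^2$-space of a coupling is the idea behind the $TL^2$-distance of Garc\'{\i}a Trillos and Slep\v{c}ev, \cite{GTS16}, see \cite{LL21} for its use with heat flows on random graphs. The relation between common ambient Hilbert spaces, as used by Weidmann, and quasi-unitary equivalence is studied in \cite{PZ22}. Differentiating a squared distance is standard for monotone evolution equations and Galerkin schemes, \cite{Br73, Th06}. The exact compatibility of the energies, (\ref{E:harm}) and (\ref{E:lin}) below, is also central in \cite{HM, PS17}, and \cite{PS17} already contains convergence in the energy norm for eigenfunctions.

In Section \ref{S:eq} we fix the setting and treat (\ref{E:Burgers}) on the gasket and on the graphs simultaneously. Section \ref{S:approx} contains the proof of the approximation theorem. The continuous dependence on the initial condition, which is not needed there, is shown in an appendix. For a bilinear form $\mathcal{Q}$ we abbreviate $\mathcal{Q}(f,f)$ by $\mathcal{Q}(f)$.

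\section{Heat and Burgers equations on the gasket and its metric graphs}\label{S:eq}

\subsection{Preliminaries on the gasket}
The following facts can be found in \cite[Chapters 2 and 3]{Ki01} or \cite[Chapter 1]{Str06}. Let $F_0,F_1,F_2$ be the similarities generating $K$ and $V_0$ the set of their fixed points. For a word $\alpha$ of length $m$ we call $K_\alpha=F_\alpha(K)$ an \emph{$m$-cell}, and we put $V_m=\bigcup_{|\alpha|=m}F_\alpha(V_0)$. Two points of $V_m$ in a common $m$-cell are \emph{neighbors} and form an \emph{edge}. The set of edges is denoted by $E_m$. A vertex $p$ has degree $\deg p=2$ if $p\in V_0$, and $\deg p=4$ otherwise. With $r=\frac35$ let
\[\E_m(g)=r^{-m}\sum_{\{p,q\}\in E_m}(g(p)-g(q))^2,\]
each edge being counted once. For $g\in C(K)$ these numbers increase to a limit $\E(g)$, and $\DE=\{g\in C(K):\E(g)<\infty\}$. We have $\E=\sum_{|\alpha|=m}\E_{K_\alpha}$, where $\E_{K_\alpha}(g)=r^{-m}\E(g\circ F_\alpha)$, and there is a universal constant $c\geq 1$ such that
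\begin{equation}\label{E:oscK}
|g(x)-g(y)|\leq c\,r^{m/2}\,\E_{K_\alpha}(g)^{1/2},\quad x,y\in K_\alpha,\ |\alpha|=m.
\end{equation}

For any function $f$ defined at least on $V_m$ let $H_mf=\sum_{p\in V_m}f(p)\psi_{p,m}\in\DE$ be the piecewise harmonic extension of $f|_{V_m}$. The functions $\psi_{p,m}$ are nonnegative and sum to one, and $\psi_{p,m}$ vanishes outside the $m$-cells containing $p$. Harmonicity means that
\begin{equation}\label{E:harm}
\E(H_mf,g)=\E_m(f,g),\quad g\in\DE.
\end{equation}
In particular, $\E(H_mg)\leq\E(g)$ and $\E(g-H_mg)=\E(g)-\E_m(g)\to0$ for $g\in\DE$.

Throughout, $\mu$ is a finite atom free Borel measure on $K$ with full support. Then $(\E,\DE)$ is a strongly local regular Dirichlet form on $L^2(K,\mu)$, and we write $\cL$ for its generator. The Hilbert space $\cH$ of vector fields is generated by the elements $g\,\partial f$, $f,g\in\DE$, with
\[\langle g_1\partial f_1,g_2\partial f_2\rangle_{\cH}=\int_K g_1g_2\,d\nu_{f_1,f_2},\]
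where $\nu_{f_1,f_2}$ is the mutual energy measure, of total mass $\E(f_1,f_2)$, \cite{CS03, HRT13, IRT12}.

\subsection{Preliminaries on the metric graphs}
Replacing each $e\in E_m$ by an interval of length $2^{-m}$ we obtain a metric graph $\Gamma_m$ with underlying space $X_m\supset V_m$. Let $W^{1,2}(X_m)$ be the space of continuous functions $f$ on $X_m$ which are absolutely continuous on each edge and have finite energy
\[\EG(f)=2^{-m}r^{-m}\sum_{e\in E_m}\int_e f'(s)^2\,ds.\]
By Cauchy-Schwarz, $\E_m(f)\leq\EG(f)$ and
\begin{equation}\label{E:oscX}
|f(s)-f(p)|\leq r^{m/2}\,\EG(f)^{1/2}\quad\text{if $s$ lies on an edge with endpoint $p$.}
\end{equation}
For any function $g$ defined at least on $V_m$ let $\HG g$ be the edge-wise linear interpolation of $g|_{V_m}$. Its derivative is constant on each edge, so that
\begin{equation}\label{E:lin}
\EG(f,\HG g)=\E_m(f,g),\quad f\in W^{1,2}(X_m).
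\end{equation}

As in \cite{HM} we set, for $e=\{p,q\}\in E_m$,
\[\psi_{e,m}=\frac{\psi_{p,m}}{\deg p}+\frac{\psi_{q,m}}{\deg q}\quad\text{and}\quad c_e=2^m\int_K\psi_{e,m}\,d\mu>0.\]
Note that $\sum_{e\in E_m}\psi_{e,m}=1$. The measure $\mu_m$ on $X_m$ is given by $c_e\,ds$ on $e$, and $\cL_{\Gamma_m}$ denotes the generator of the Dirichlet form $(\EG,W^{1,2}(X_m))$ on $L^2(X_m,\mu_m)$. The space of vector fields is $L^2(X_m,\mu_m)$, and the gradient is $df=(2^mr^mc_e)^{-1/2}f'$ on $e$.

\subsection{Heat equation}
For the rest of this section we let $(X,\mu,\E,\F,\cL,\cH,\partial)$ stand for either of the two structures above, so that $\F$ is $\DE$ or $W^{1,2}(X_m)$, with norm $(\E(f)+\|f\|_{L^2}^2)^{1/2}$. By (\ref{E:oscK}) or (\ref{E:oscX}) there is a constant $c_X$ with
\begin{equation}\label{E:osc}
\max f-\min f\leq c_X\,\E(f)^{1/2},\quad f\in\F,
\end{equation}
and the embedding $\F\subset C(X)$ is compact by the Arzel\`a-Ascoli theorem. Up to an equivalent norm $\F$ is a Banach algebra. It acts on $\cH$ by symmetric operators, with $\|gv\|_{\cH}\leq\|g\|_{\sup}\|v\|_{\cH}$. The gradient satisfies $\|\partial f\|_{\cH}^2=\E(f)$ and the usual product and chain rules, \cite[Section 3.2]{FOT94}. If $f\in\F$ is strictly positive, then $\log f$ and $1/f$ are in $\F$. Expanding $\log(f+g)=\log f+\log(1+g/f)$ in a power series we see that
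\begin{equation}\label{E:log}
\log:\{f\in\F:\min f>0\}\to\F\quad\text{is $C^1$, with derivative $g\mapsto g/f$ at $f$.}
\end{equation}

The semigroup $e^{t\cL}$ is Markovian and fixes the constants, so it preserves constant upper and lower bounds. By the spectral theorem the solution $w(t)=e^{t\cL}w_0$ of the heat equation is in $C^1((0,\infty),\F)$ if $w_0\in L^2$, and also in $C([0,\infty),\F)$ if $w_0\in\F$. Since $\lambda e^{-2t\lambda}\leq t^{-1}$ for $\lambda\geq0$, it satisfies
\begin{equation}\label{E:spectral}
\E(w(t))\leq t^{-1}\|w_0\|_{L^2}^2,\qquad \E(w(t))\leq\E(w_0),\qquad \|w_t(t)\|_{L^2}^2\leq t^{-1}\E(w_0),
\end{equation}
the last two for $w_0\in\F$.

\subsection{Burgers equation and Cole-Hopf transform}
We use the notion of solution from \cite{HM}, written out in terms of test fields.

\begin{definition}\label{D:sol}
Let $u_0\in\cH$. A \emph{solution} to (\ref{E:Burgers}) is a function $u\in C([0,\infty),\cH)\cap C^1((0,\infty),\cH)$ such that $u(0)=u_0$ and, at all times $t>0$,
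\begin{equation}\label{E:weak}
\langle u_t,v\rangle_{\cH}=-\langle u,\partial\partial^\ast v\rangle_{\cH}-\tfrac12\langle(\partial^\ast v)u,u\rangle_{\cH}
\end{equation}
for all $v\in\mathcal{D}(\partial^\ast)$ with $\partial^\ast v\in\F$.
\end{definition}

The next statement corresponds to \cite[Theorems 2.2 and 3.2]{HM}. Existence is the classical computation. For uniqueness we use the standard energy method instead of inverting the transform.

\begin{theorem}\label{T:ex}
For any $u_0\in\cH$ problem (\ref{E:Burgers}) has at most one solution. If $u_0=\partial h_0$ with $h_0\in\F$, then
\begin{equation}\label{E:CH}
u(t)=-2\,\partial\log w(t),\quad\text{where}\quad w(t)=e^{t\cL}e^{-h_0/2},
\end{equation}
is a solution.
\end{theorem}

\begin{proof}
By (\ref{E:log}) the function $h=-2\log w$ is in $C([0,\infty),\F)\cap C^1((0,\infty),\F)$, and $h_t=-2\cL w/w$. Since $u=\partial h=-2w^{-1}\partial w$, we have
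\[\langle h_t,\varphi\rangle_{L^2}=2\E(w,\varphi/w)=-\langle u,\partial\varphi\rangle_{\cH}-\tfrac12\langle\varphi u,u\rangle_{\cH},\quad\varphi\in\F.\]
For $\varphi=\partial^\ast v$ this is (\ref{E:weak}).

Now let $u$ and $\widetilde u$ be two solutions with the same initial condition. By (\ref{E:osc}), $\partial$ maps the functions of mean zero isomorphically onto the closed subspace $\im\partial$. Testing with $v\in(\im\partial)^\bot=\ker\partial^\ast$ shows that $u-\widetilde u$ stays in $\im\partial$. Thus $u-\widetilde u=\partial k$, where $k\in C([0,\infty),\F)\cap C^1((0,\infty),\F)$ has mean zero and $k(0)=0$. For fixed $t$ the functional $\partial\varphi\mapsto\langle k(t),\varphi\rangle_{L^2}$ is well defined and bounded, so $k(t)=\partial^\ast v$ for some $v$. Testing with this $v$ gives
\[\frac12\frac{d}{dt}\|k\|_{L^2}^2+\E(k)=-\frac12\langle k(u+\widetilde u),\partial k\rangle_{\cH}\leq M\|k\|_{\sup}\,\E(k)^{1/2}\]
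on $(0,T]$, where $M=\max_{[0,T]}\|u+\widetilde u\|_{\cH}$. Since $\F\subset C(X)$ is compact and $C(X)\subset L^2$ is injective, Ehrling's lemma provides $C$ with $M\|k\|_{\sup}\leq\frac12\E(k)^{1/2}+C\|k\|_{L^2}$. Hence $\frac{d}{dt}\|k\|_{L^2}^2\leq C^2\|k\|_{L^2}^2$, and $k=0$.
\end{proof}

\begin{remark}\label{R:rough}
The approximation theorem involves potentials $h_0$ which are merely bounded and measurable. As in \cite{HM}, the solution with initial condition $\partial h_0$ is then understood to be (\ref{E:CH}), $t>0$. It is the only $u\in C^1((0,\infty),\cH)$ which satisfies (\ref{E:weak}) and has potentials $h(t)\in\F$ converging to $h_0$ boundedly and in $L^2$ as $t\to0$. Indeed, (\ref{E:CH}) has these properties. For any such $u$, Theorem \ref{T:ex} gives $u(t)=-2\partial\log\big(e^{(t-\tau)\cL}e^{-h(\tau)/2}\big)$ for $0<\tau<t$, and by (\ref{E:log}) and (\ref{E:spectral}) we may let $\tau\to0$.
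\end{remark}

The following estimates contain those of \cite[Corollary 3.1]{HM}. They are proved in the appendix.

\begin{corollary}\label{C:dep}
If $u$ and $\widetilde u$ are the solutions with initial conditions $u_0,\widetilde u_0\in\im\partial$, then for all $t\geq0$,
\begin{enumerate}
\item[(i)] $\|u(t)\|_{\cH}\leq e^{c_X\|u_0\|_{\cH}}\|u_0\|_{\cH}$,
\item[(ii)] $\|u(t)-\widetilde u(t)\|_{\cH}\leq(1+c_X\|u_0\|_{\cH})\,e^{2c_X(\|u_0\|_{\cH}+\|\widetilde u_0\|_{\cH})}\|u_0-\widetilde u_0\|_{\cH}$.
\end{enumerate}
\end{corollary}

\section{Metric graph approximation via a coupling}\label{S:approx}

From now on $\mu$, $\E$, $\cL$, $\cH$ and $\partial$ again refer to $K$. On $X_m\times K$ consider the measure
\[\pi_m(ds,dx)=\sum_{e\in E_m}2^m\,\mathbf{1}_e(s)\,\psi_{e,m}(x)\,ds\,\mu(dx).\]
Its marginals are $\mu_m$ and $\mu$. We may therefore regard $L^2(X_m,\mu_m)$ and $L^2(K,\mu)$ as the subspaces of $L^2(\pi_m)$ consisting of the functions of $s$ alone and of $x$ alone. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\pi_m)$. Let $A_m$ be the orthogonal projection onto $L^2(X_m,\mu_m)$. It averages over $x$, so for $g\in L^2(K,\mu)$,
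\[A_mg=\sum_{e\in E_m}\mathbf{1}_e\,\frac{\int_Kg\,\psi_{e,m}\,d\mu}{\int_K\psi_{e,m}\,d\mu}.\]
This is the function denoted by $J_{0,m}^\ast g$ in \cite{HM}. We put $\delta_m=2c\,\mu(K)^{1/2}r^{m/2}$.

\begin{lemma}\label{L:close}
For $f\in W^{1,2}(X_m)$ and $g\in\DE$ we have
\[\|f-H_mf\|\leq\delta_m\,\EG(f)^{1/2}\quad\text{and}\quad\|g-\HG g\|\leq\delta_m\,\E(g)^{1/2}.\]
\end{lemma}

\begin{proof}
If $s\in e$ and $\psi_{e,m}(x)>0$, then $x$ shares an $m$-cell with an endpoint of $e$. So if $f=g$ on $V_m$, then (\ref{E:oscK}) and (\ref{E:oscX}) give
\[|f(s)-g(x)|\leq c\,r^{m/2}\big(\EG(f)^{1/2}+\E(g)^{1/2}\big)\quad\text{for $\pi_m$-a.e. $(s,x)$.}\]
Apply this to the pairs $(f,H_mf)$ and $(\HG g,g)$, noting that $\E(H_mf)=\E_m(f)\leq\EG(f)$ and $\EG(\HG g)=\E_m(g)\leq\E(g)$.
\end{proof}

\subsection{Convergence of solutions to the heat equations}

\begin{theorem}\label{T:heat}
Let $w_0\in\DE$, $w(t)=e^{t\cL}w_0$ and $w_m(t)=e^{t\cL_{\Gamma_m}}A_mw_0$. Then for any $t>0$ we have $\lim_{m\to\infty}H_mw_m(t)=w(t)$ strongly in $\DE$.
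\end{theorem}

\begin{proof}
By linearity we may assume $\E(w_0)\leq1$. We first consider $f(t)=e^{t\cL_{\Gamma_m}}\HG w_0$ in place of $w_m(t)$. By (\ref{E:spectral}) both $f$ and $w$ have energy at most one, and $\|f_t\|,\|w_t\|\leq t^{-1/2}$. Using (\ref{E:harm}) and (\ref{E:lin}), then the two heat equations, and finally Lemma \ref{L:close}, we obtain
\begin{align}
\E(H_mf-w)&=\E_m(f)-2\E_m(f,w)+\E(w)\notag\\
&\leq\EG(f,f-\HG w)+\E(w,w-H_mf)\notag\\
&=-\langle f_t,f-\HG w\rangle-\langle w_t,w-H_mf\rangle\notag\\
&\leq-\langle f_t-w_t,f-w\rangle+2\delta_mt^{-1/2}.\label{E:key}
\end{align}
The left hand side is nonnegative, so $\frac{d}{dt}\|f-w\|^2\leq4\delta_mt^{-1/2}$. Also $\|f(0)-w_0\|\leq\delta_m$ by Lemma \ref{L:close}. Integrating, and then applying Cauchy-Schwarz in (\ref{E:key}), we find
\[\|f-w\|^2\leq\delta_m^2+8\delta_mt^{1/2}\quad\text{and}\quad\E(H_mf-w)\leq2t^{-1/2}\big(\|f-w\|+\delta_m\big).\]

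To return to $w_m$, note that $w_m(0)-f(0)=A_m(w_0-f(0))$ has norm at most $\delta_m$. Therefore $\|w_m-f\|\leq\delta_m$ and, by (\ref{E:spectral}),
\[\E(H_mw_m-H_mf)\leq\EG(w_m-f)\leq\delta_m^2t^{-1}.\]
For fixed $t>0$ it follows that $\E(H_mw_m-w)\to0$ and $\|w_m-w\|\to0$, and that $\EG(w_m)$ stays bounded. By Lemma \ref{L:close} we then also have $\|H_mw_m-w\|\to0$.
\end{proof}

\subsection{Convergence of Cole-Hopf solutions}
Gradient fields on $X_m$ are transferred to $K$ by extending the vertex values of a potential harmonically,
\[T_m(df)=\partial H_mf.\]
This is the operator $\Phi_m\circ\HG$ of \cite{HM}. Given $h_0\in\DE$, the initial potential on $X_m$ is
\[h_{0,m}=-2\log A_me^{-h_0/2}.\]
It is constant on each open edge and in general discontinuous. To give a meaning to $T_m(dh_{0,m})$ we let $h_{0,m}(p)$, $p\in V_m$, be any number between the smallest and the largest value of $h_{0,m}$ on the edges incident to $p$. This choice matters only for $t=0$.

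\begin{theorem}\label{T:main}
Let $h_0\in\DE$. Let $u$ be the solution to (\ref{E:Burgers}) on $K$ with initial condition $\partial h_0$, and let $u_m$ be the solution on $X_m$ with initial condition $dh_{0,m}$, as in Remark \ref{R:rough}. Then
\[\lim_{m\to\infty}\langle T_mu_m(t)-u(t),v\rangle_{\cH}=0\quad\text{for all $t\geq0$ and $v\in\cH$.}\]
For $t>0$ we even have $\lim_{m\to\infty}\|T_mu_m(t)-u(t)\|_{\cH}=0$.
\end{theorem}

\begin{proof}
Let $t>0$ and apply Theorem \ref{T:heat} to $w_0=e^{-h_0/2}$. The strictly positive functions $g_m=H_mw_m(t)$ converge to $g=w(t)$ in $\DE$, so $\log g_m\to\log g$ in $\DE$ by (\ref{E:log}). Since $g_m=w_m(t)$ on $V_m$, we have $T_mu_m(t)=-2\partial H_m\log g_m$. As $H_m$ does not increase energy,
\[\tfrac12\|T_mu_m(t)-u(t)\|_{\cH}\leq\E(\log g_m-\log g)^{1/2}+\E(H_m\log g-\log g)^{1/2}\longrightarrow0.\]

Now let $t=0$ and put $k_m=h_{0,m}-h_0$ on $V_m$. Since $\partial H_mh_0\to\partial h_0$, it suffices to show that $\partial H_mk_m\to0$ weakly. For $p\in V_m$ let $S_p$ be the family of $m$-cells containing $p$ or a neighbor of $p$. The number $h_{0,m}(p)$ lies between the extreme values of $h_0$ on the union of these cells, so two applications of (\ref{E:oscK}) give
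\[k_m(p)^2\leq4c^2r^m\sum_{K_\alpha\in S_p}\E_{K_\alpha}(h_0).\]
Each cell belongs to at most nine families $S_p$, and all degrees are at most four. Hence
\[\E_n(k_m)\leq8r^{-n}\sum_{p\in V_m}k_m(p)^2\leq288\,c^2r^{m-n}\E(h_0),\quad n\leq m.\]
The case $n=m$ shows that $(\partial H_mk_m)_m$ is bounded in $\im\partial$. For fixed $n$ and $\varphi\in\DE$ we obtain $\langle\partial H_mk_m,\partial H_n\varphi\rangle_{\cH}=\E_n(k_m,\varphi)\to0$ from (\ref{E:harm}). The fields $\partial H_n\varphi$ are dense in $\im\partial$, and the claim follows.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] If the heat flow on $X_m$ is started from $\HG w_0$ instead of $A_mw_0$, then $u_m$ is a solution in the sense of Definition \ref{D:sol}, and $T_mu_m(0)=\partial H_mh_0$. The same proof then gives convergence in norm for all $t\geq0$.
\item[(ii)] The journal version of \cite{HM} considers regular harmonic structures on p.c.f. self-similar sets. For $t>0$ our argument applies to these as well. One takes as edges the pairs with positive conductance in $\E_m$ and weights the integral over each edge in $\EG$ by the product of its length and its conductance. Then (\ref{E:harm}) and (\ref{E:lin}) remain valid, and (\ref{E:oscK}) and (\ref{E:oscX}) hold up to a constant, with $r<1$ the largest resistance scaling factor. No other geometric information enters.
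\end{enumerate}
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Corollary \ref{C:dep}]
Write $N=\|u_0\|_{\cH}$, $\widetilde N=\|\widetilde u_0\|_{\cH}$ and $\varepsilon=\|u_0-\widetilde u_0\|_{\cH}$. Choose potentials $h_0$ and $\widetilde h_0$ vanishing at a common point, and let $w$ and $\widetilde w$ be as in (\ref{E:CH}). By (\ref{E:osc}) both $w$ and $1/w$ are bounded by $e^{c_XN/2}$, so (\ref{E:spectral}) gives
\[\|u(t)\|_{\cH}\leq2e^{c_XN/2}\E(w(0))^{1/2}\leq e^{c_XN}N,\]
which is (i). For (ii) put $a=e^{c_X(N+\widetilde N)/2}$. The functions $w$, $\widetilde w$ and their reciprocals are bounded by $a$, and $\|w(t)-\widetilde w(t)\|_{\sup}\leq\|w(0)-\widetilde w(0)\|_{\sup}\leq\frac12ac_X\varepsilon$. At all times we have
\[-2\,\partial(w-\widetilde w)=\widetilde w\,(u-\widetilde u)+(w-\widetilde w)\,u.\]
At time zero the right hand side has norm at most $a\varepsilon+\frac12ac_X\varepsilon N$, and by (\ref{E:spectral}) this bounds the left hand side at any later time. Solving for $u-\widetilde u$ and using (i), we conclude that
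\[\|u(t)-\widetilde u(t)\|_{\cH}\leq a\big(a\varepsilon+\tfrac12ac_X\varepsilon N+\tfrac12a^3c_X\varepsilon N\big)\leq a^4(1+c_XN)\,\varepsilon.\qedhere\]
\end{proof}

\end{document}
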